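# Stochastic Maximal Matching with Optimally Few Non-Adaptive Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each edge of a known $n$-vertex graph is realized independently with probability $p$, and its status can be learned only by a query. Behnezhad, Blum, and Derakhshan [BBD22, SODA'22] left open how many non-adaptive queries are needed to find a *maximal* matching of the realized graph with high probability. The known lower bound is $\Omega(n\log n/p)$. The best upper bound is $\widetilde O(n^{3/2}/\sqrt p)$, and it applies only to bipartite graphs [SMM26].

We settle the problem with a polynomial-time algorithm that makes $O(\log n/p)$ queries *per vertex* on every graph. The query bound extends to non-uniform probabilities and, without the running-time guarantee, to hypergraphs of bounded rank. Our proof resembles the weighted regularization of Liu, Velegkas, Yoshida, and Zhou [LVYZ24]. We choose a vertex set and a weighted regularizer so that the regularized problem of matching this set has a bounded Lipschitz constant. We then show that such a set remains matchable after random edge failures.

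## 1 Introduction

In many matching markets, the possible matches are known in advance, but each must be confirmed by a slow and costly test. The tests therefore have to be few and have to run in parallel. The *stochastic matching* model [BDH+15] describes this situation. Each edge of a known graph is realized independently with probability $p$. An algorithm queries one batch of edges and returns a matching among the queried edges that are realized.

Consider kidney exchange, where vertices are patient–donor pairs and queries are compatibility tests. A natural requirement is that no two unmatched pairs could have exchanged with each other. In other words, the matching should be *maximal* in the whole realized graph, including the part that was never tested. Even a $(1-\varepsilon)$-approximate matching can violate this requirement at a linear number of vertices.

The non-adaptive query complexity of maximal matching was posed as an open problem in [BBD22]. It is known that $\Omega(n\log n/p)$ queries are necessary [BBD22, SMM26]. The first subquadratic upper bound appeared only recently: $\widetilde O(n^{3/2}/\sqrt p)$ queries suffice for bipartite graphs [SMM26]. We close this gap for all graphs.

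Our proof has a parallel in algorithmic stability. Liu, Velegkas, Yoshida, and Zhou [LVYZ24] add a *weighted* regularizer to a relaxation, bound the Lipschitz constant of its optimum at the given weights, and then round. They show that weights adapted to the instance can save polynomial factors over an unweighted regularizer. Our proof can be described in three similar steps, with edge failures as the perturbation to be withstood. One difference is that we optimize over the regularizer's weights and over the set of vertices to be matched. Since our regularized optimum has a closed form, we bound its Lipschitz constant directly and do not need their proximal gradient analysis.

### 1.1 Our Results

#### 1.1.1 Graphs

**Theorem 1.1** (Informal; see Theorems 8.1 and 7.2). *There is an efficient non-adaptive algorithm that queries $O(\log n/p)$ edges at each vertex of any graph and, with high probability, returns a maximal matching of the realized graph. Both this bound and the resulting total of $O(n\log n/p)$ queries are optimal up to a constant factor.*

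The algorithm knows when it has succeeded. It can also be combined with any sparsifier for stochastic matching, so that its output is both maximal and nearly maximum (Remark 8.6).

#### 1.1.2 Hypergraphs and Non-Uniform Probabilities

**Theorem 1.2** (Informal; see Theorem 7.1). *In a hypergraph of rank $k$, a maximal matching of the realized edges can be found with high probability using $O_k(\log n/p)$ non-adaptive queries per vertex.*

Theorem 1.2 concerns query complexity only. Both theorems allow each edge its own probability $p_e$. In that setting, the probabilities of the queried edges at each vertex sum to $O_k(\log n)$. Table 1 compares the bounds.

| Instances | Rounds | Queries per round | Reference |
|---|---|---|---|
| Graphs (lower bound) | 1 | $\Omega(n\log n/p)$ | [BBD22, SMM26] |
| Bipartite graphs | 1 | $\widetilde O(n^{3/2}/\sqrt p)$ | [SMM26] |
| With limited adaptivity | $\lceil1/\varepsilon\rceil$ | $\widetilde O(n^{1+\varepsilon}/p)$ | [SMM26] |
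| All graphs | 1 | $O(\log n/p)$ per vertex | Theorem 8.1 |
| Rank-$k$ hypergraphs | 1 | $O((3k)^k\log n/p)$ per vertex | Theorem 7.1 |

*Table 1: Query bounds for finding a maximal matching with high probability.*

## 2 Technical Overview

Our goal is to fix, before querying, a vertex set $S$ with two properties. First, $G-S$ has small degree, so all its edges can be queried. Second, a few more queries per vertex are likely to reveal a matching that covers *all* of $S$. Extending that matching greedily then gives a maximal one.

### 2.1 Weighted Regularization Framework (Sections 6 and 7)

#### 2.1.1 Prior Works & Challenges

Analyses of approximate stochastic matching typically build a fractional matching and discard the vertices whose loads deviate from their means. We cannot discard any vertex of $S$. Small fractional values alone do not help: there are regular bipartite graphs of polynomial degree that are unlikely to keep a perfect matching when half their edges fail [GKK10]. General graphs add parity obstructions, and hypergraphs have no comparable characterization of perfect matchings.

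#### 2.1.2 Our Approach

We relax the task of covering $S$ to that of choosing a distribution over matchings that cover $S$. We regularize it by entropy relative to edge weights $q$, and write $f_S(q)$ for the optimal value. We then maximize
$$f_S(q)+|S|\ln\lambda-\|q\|_1$$
over $S$ and $q$, where $\lambda$ is a constant and $q_e$ is capped in proportion to $p_e$. Three comparisons give the properties we need.

- Removing vertices from $S$ does not help. This makes $f_S$ Lipschitz at $q$.
- Decreasing a weight does not help. This bounds the total weight at each vertex by one.
- Adding a vertex to $S$ does not help. This forces $G-S$ to have small degree.

The Lipschitz bound implies that the optimal distribution is *spread*, meaning that no set of edges is too likely to appear in it. The spread lemma then shows that sampling edges at rates $O(q_e\log n)$ preserves a matching that covers $S$.

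Optimizing the weights is essential. If every weight were fixed at its cap, these sampling rates would require querying the entire graph.

### 2.2 A Polynomial-Time Algorithm (Section 8)

We do not know how to solve the maximization above efficiently. In bipartite graphs, however, two checkable conditions suffice: the regularized optimum has small first derivatives, and its marginals have no light cut. We shrink a dense, nearly regular subgraph until both conditions hold, and then remove it. A local search either supplies another such subgraph or covers the remaining graph by a set that satisfies Hall's condition with slack.

## 3 Related Work

**Stochastic Matching & Vertex Cover.** A $(1-\varepsilon)$-approximate matching can be found with a number of queries per vertex that is independent of $n$ [BDH20]. This was improved to $\mathrm{poly}(1/p)$ for fixed $\varepsilon$ [ABGR25], and then to $\mathrm{poly}(1/(\varepsilon p))$ [Beh26]. For vertex cover, $O_\varepsilon(n/p)$ queries give a $(1+\varepsilon)$-approximation [BGP+26]. None of these guarantees implies maximality. The closest work is [SMM26]. Besides the bounds in Table 1, it finds a maximal matching with $O(n/p)$ expected queries in $O(\log n/p)$ rounds, which is incomparable with our result.

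**Lipschitz Algorithms.** Kumabe and Yoshida [KY23] introduced pointwise Lipschitz continuity and applied entropy regularization to bipartite matching. The use of weighted regularizers in this setting is due to [LVYZ24]. Yoshida and Zhang [YZ26] use Gibbs distributions to obtain matchings of low sensitivity.

**Spread Distributions.** The spread lemma originates in [ALWZ21, FKNP21], and we use the form proved by Bell [Bel23] following [PP24]. Obtaining spreadness from an extremal choice is a familiar step in that literature [ALWZ21, KZ24]. There, one usually conditions on a set of elements, which we cannot do because those edges may fail.

**Sampling & Regular Subgraphs.** Lemma 8.5 combines Hall's theorem with cut counting, as in Goel, Kapralov, and Khanna [GKK10]. Our splitting at light cuts follows the pattern of Mader's argument for highly connected subgraphs [Mad72]. Chakraborti, Janzer, Methuku, and Montgomery [CJMM24] find regular subgraphs of comparable degree in nearly regular graphs. Lemma 8.3 is a related statement with an additional connectivity requirement.

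## 4 Preliminaries

### 4.1 Notation

Let $G=(V,E)$ be a hypergraph on $n\ge2$ vertices. It has *rank* $k\ge2$ if all its edges are nonempty and have at most $k$ vertices. Graphs are assumed to be simple. We write:

- $A(v)$ for the edges of $A\subseteq E$ that contain $v$, and $V(A)$ for the union of the edges of $A$;
- $E_{G-S}$ for the edges disjoint from $S$;
- $E[W]$ for the edges inside $W$, and, in a graph, $E(X,Y)$ for the edges between $X$ and $Y$;
- $a(A)=\sum_{e\in A}a_e$ and $a^A=\prod_{e\in A}a_e$, for $a\in\mathbb R_{\ge0}^E$;
- $R(y)$ for a random set containing each edge $e$ independently with probability $y_e$.

A *matching* is a set $M$ of pairwise disjoint edges. It *covers* $S$ if $S\subseteq V(M)$. A *fractional matching* is a vector $x\ge0$ with $x(E(v))\le1$ for every $v$, and it is *perfect* if all these constraints are tight.

### 4.2 The Query Model

The input consists of $G$, probabilities $p\in(0,1]^E$, and a failure probability $\delta\in(0,1/2]$. Throughout, $\ell=\ln(n/\delta)$.

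The realized set $R=R(p)$ is hidden. A non-adaptive algorithm chooses $Q\subseteq E$ independently of $R$, observes $Q\cap R$, and outputs a matching $M\subseteq Q\cap R$. It *succeeds* if $M$ is a maximal matching of $R$, that is, if every edge of $R$ meets $V(M)$.

## 5 Organization of the Rest of the Paper

- Section 6 constructs a regularized relaxation with a bounded Lipschitz constant.
- Section 7 converts it into a query set and proves the lower bound.
- Section 8 gives the polynomial-time algorithm for graphs.
- Appendix A states the external results that we use.

## 6 Weighted Regularization Framework

For $S\subseteq V$, let $\mathcal M(S)$ be the set of matchings that cover $S$ and in which every edge meets $S$. In particular, $\mathcal M(\varnothing)=\{\varnothing\}$. For weights $q\in\mathbb R_{\ge0}^E$, define
$$Z_q(S)=\sum_{M\in\mathcal M(S)}q^M .$$
When $Z_q(S)>0$, consider the following regularized relaxation over distributions $\mu$ on $\mathcal M(S)$:
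$$f_S(q)=\max_\mu\ \sum_M\mu(M)\ln\frac{q^M}{\mu(M)} .$$
Its objective equals $\ln Z_q(S)-\mathrm{KL}(\mu\,\|\,\mu_{S,q})$, where $\mu_{S,q}(M)=q^M/Z_q(S)$. Hence $\mu_{S,q}$ is the unique optimum, and $f_S(q)=\ln Z_q(S)$.

**Definition 6.1.** The pair $(S,q)$ is *$\Lambda$-stable* if $Z_q(S)>0$ and
$$f_S(q+h)-f_S(q)\le\Lambda\|h\|_1\qquad\text{for all }h\in\mathbb R_{\ge0}^E .$$

This is a Lipschitz condition at the single point $q$, and it controls the optimal solution as well. Indeed, it implies $\mu_{S,q+h}\ge\exp(-\Lambda\|h\|_1)\,\mu_{S,q}$, so the two distributions are within total variation distance $\Lambda\|h\|_1$.

**Theorem 6.2.** *Let $G$ have rank $k$, and let $u\in\mathbb R_{\ge0}^E$. There are $S\subseteq V$ and $0\le q\le u$ such that*

*(a) $(S,q)$ is $(3k)^k$-stable;*

*(b) $q(E(v))\le1$ for every $v\in V$;*

*(c) $u(E_{G-S}(v))<1$ for every $v\notin S$.*

Set $\lambda=3k$. For the rest of the section, fix a maximizer $(S,q)$ of
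$$\Phi(S,q)=\lambda^{|S|}\,Z_q(S)\,\exp(-\|q\|_1)$$
over $S\subseteq V$ and $0\le q\le u$. A maximizer exists by compactness. Since $\Phi(\varnothing,0)=1$, it satisfies $Z_q(S)>0$. Probabilities in this section refer to $M\sim\mu_{S,q}$.

**Lemma 6.3.** *The pair $(S,q)$ is $\lambda^k$-stable.*

*Proof.* For $F\subseteq E$, comparing $(S,q)$ with $(S\setminus V(F),q)$ gives
$$Z_q(S\setminus V(F))\le\lambda^{|S\cap V(F)|}Z_q(S)\le\lambda^{k|F|}Z_q(S).$$
Suppose $F\subseteq M\in\mathcal M(S)$. Then $M\setminus F$ covers $S\setminus V(F)$, and each of its edges meets $S$ and avoids $V(F)$. Thus $M\setminus F\in\mathcal M(S\setminus V(F))$. For $h\ge0$, it follows that
$$
\begin{aligned}
Z_{q+h}(S)&=\sum_{F\subseteq E}h^F\sum_{M\in\mathcal M(S),\,M\supseteq F}q^{M\setminus F}
\le\sum_{F\subseteq E}h^F\,Z_q(S\setminus V(F))\\
&\le Z_q(S)\prod_{e\in E}(1+\lambda^kh_e)
\le Z_q(S)\exp(\lambda^k\|h\|_1).
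\end{aligned}
$$
Taking logarithms proves the claim. ∎

**Lemma 6.4.** *Every edge satisfies $q_e\le\Pr[e\in M]$. In particular, $q$ vanishes on $E_{G-S}$.*

*Proof.* We may assume $q_e>0$. Decreasing $q_e$ is then feasible, so
$$0\le\frac{\partial\ln\Phi}{\partial q_e}=\frac{\Pr[e\in M]}{q_e}-1 .$$
The second statement holds because no matching in $\mathcal M(S)$ uses an edge of $E_{G-S}$. ∎

**Lemma 6.5.** *Every $e\in E_{G-S}$ satisfies $\Pr[e\cap V(M)=\varnothing]\ge2/3$.*

*Proof.* Let $v\notin S$. Any matching in $\mathcal M(S)$ that covers $v$ also belongs to $\mathcal M(S\cup\{v\})$. Therefore
$$\Pr[v\in V(M)]\le\frac{Z_q(S\cup\{v\})}{Z_q(S)}\le\frac1\lambda ,$$
where the second inequality is $\Phi(S\cup\{v\},q)\le\Phi(S,q)$. Now take a union bound over the at most $k$ vertices of $e$. ∎

*Proof of Theorem 6.2.* Part (a) is Lemma 6.3. Part (b) follows from Lemma 6.4, since $M$ has at most one edge at each vertex.

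Suppose (c) fails at some $v\notin S$. Choose $0\le h\le u$ supported on $E_{G-S}(v)$ with $\|h\|_1=1$. By Lemma 6.4, $q$ and $h$ have disjoint supports, so $q+h\le u$.

If $M\in\mathcal M(S)$ and $e\in E_{G-S}(v)$ avoids $V(M)$, then $M\cup\{e\}\in\mathcal M(S\cup\{v\})$. Distinct pairs $(M,e)$ give distinct matchings, because $e$ is the only edge that misses $S$. By Lemma 6.5,
$$Z_{q+h}(S\cup\{v\})\ge\sum_eh_e\,Z_q(S)\Pr[e\cap V(M)=\varnothing]\ge\tfrac23Z_q(S).$$
Hence
$$\frac{\Phi(S\cup\{v\},q+h)}{\Phi(S,q)}\ge\tfrac23\lambda\exp(-1)\ge4\exp(-1)>1,$$
which contradicts the choice of $(S,q)$. ∎

## 7 Stochastic Maximal Matching

This section determines the query complexity for every fixed rank.

**Theorem 7.1.** *For hypergraphs of rank $k$, there is a non-adaptive algorithm that succeeds with probability at least $1-\delta$ and whose query set always satisfies*
$$p(Q(v))=O\big((3k)^k\log(n/\delta)\big)\qquad\text{for every }v\in V .$$

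When all edges have the same probability $p$, this is $O((3k)^k\log(n/\delta)/p)$ queries per vertex. The corresponding lower bound is known [BBD22, SMM26], and we prove the following version for completeness.

**Theorem 7.2.** *Let $G$ be the complete graph, with a common edge probability $n^{-1/3}\le p\le1/2$. Any non-adaptive algorithm that makes at most $n\ln n/(32p)$ queries succeeds with probability $o(1)$.*

### 7.1 Obtaining a Fractional Query Plan

**Definition 7.3.** A *$K$-plan* is a pair $(S,y)$, with $S\subseteq V$ and $0\le y\le p$, such that

1. $y(E(v))\le K$ for every $v\in V$;
2. $p(E_{G-S}(v))\le K$ for every $v\notin S$;
3. $R(y)$ contains a matching covering $S$ with probability at least $1-\delta/2$.

The next lemma derives the third condition from stability. Let $C_0\ge1$ be the constant in Theorem A.1.

**Lemma 7.4.** *Let $(S,q)$ be $\Lambda$-stable, and let $K=3\Lambda C_0\ln(2n/\delta)$. If $Kq_e\le1$ for every $e$, then $R(Kq)$ contains a matching covering $S$ with probability at least $1-\delta/2$.*

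*Proof.* Fix $F\subseteq E$ and perturb the weights by $h=\mathbf 1_F/\Lambda$. Keeping only the terms indexed by $F$ in the expansion of $Z_{q+h}(S)$, we obtain
$$\Lambda^{-|F|}\sum_{M\in\mathcal M(S),\,M\supseteq F}q^{M\setminus F}\le Z_{q+h}(S)\le\exp(|F|)\,Z_q(S).$$
Multiplying by $\Lambda^{|F|}q^F/Z_q(S)$ gives
$$\Pr_{M\sim\mu_{S,q}}[F\subseteq M]\le\prod_{e\in F}3\Lambda q_e .$$
A matching has at most $n$ edges, so Corollary A.2 applies with $a=3\Lambda q$ and $\eta=\delta/2$. ∎

### 7.2 Independent Rounding

**Lemma 7.5.** *Given a $K$-plan $(S,y)$ with $K\ge3\ell$, one can sample in expected polynomial time a set $Q\supseteq E_{G-S}$ such that*

*(a) $p(Q(v))\le3K$ for every $v$;*

*(b) $Q\cap R$ contains a matching covering $S$ with probability at least $1-\delta$;*

*(c) every maximal matching of $Q\cap R$ that covers $S$ is a maximal matching of $R$.*

*Proof.* Put each edge in $Q_0$ independently with probability $y_e/p_e$. Then $Q_0\cap R$ is distributed as $R(y)$.

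Each $p(Q_0(v))$ is a sum of independent $[0,1]$-valued variables with mean at most $K$. By Theorem A.3, all these sums are at most $2K$ with probability at least $1-n\exp(-K/3)\ge1/2$. Resample $Q_0$ until this event holds, and let $Q=Q_0\cup E_{G-S}$. This gives (a).

Conditioning on an event of probability at least $1/2$ at most doubles the failure probability $\delta/2$, which gives (b). For (c), note that every unqueried edge meets $S$. ∎

*Proof of Theorem 7.1.* Let $K$ be as in Lemma 7.4 with $\Lambda=(3k)^k$. Apply Theorem 6.2 with $u=p/K$, and set $y=Kq\le p$. Parts (b) and (c) of that theorem, together with Lemma 7.4, show that $(S,y)$ is a $K$-plan.

Query the set $Q$ from Lemma 7.5. If $Q\cap R$ contains a matching covering $S$, extend it greedily within $Q\cap R$ and output the result. ∎

### 7.3 A Lower Bound

*Proof of Theorem 7.2.* Condition on $Q$, and let $d=\ln n/(8p)$, so that $|Q|\le nd/4$. At least $n/2$ vertices have degree at most $d$ in $Q$. Among them, greedily choose a set $I$ of size at least $n/(2d+2)$ that contains no edge of $Q$.

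Let $J$ consist of the vertices of $I$ that are isolated in $Q\cap R$. Each vertex of $I$ lies in $J$ independently, with probability at least
$$(1-p)^d\ge\exp(-2pd)=n^{-1/4}.$$
Thus $\mathbb E|J|=\Omega(n^{5/12}/\log n)$, and $|J|\ge n^{1/3}$ with probability $1-o(1)$.

The $\Omega(n^{2/3})$ pairs inside $J$ are unqueried, so their realizations are independent of $J$. With probability $1-o(1)$, one of them is realized. Both its endpoints are unmatched in the output. ∎

## 8 A Polynomial-Time Algorithm for Graphs

In this section, $G$ is a graph and the probabilities are rational.

**Theorem 8.1.** *There is a non-adaptive algorithm for graphs that runs in expected polynomial time, succeeds with probability at least $1-\delta$, and always satisfies $p(Q(v))=O(\log(n/\delta))$ for every vertex $v$.*

We use the parameters
$$\Lambda_0=10^5,\qquad\rho=\lceil100\ell\rceil,\qquad K=2\Lambda_0\rho,\qquad u=p/K .$$

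### 8.1 Obtaining a Stable Block

**Definition 8.2.** A *block* $(U,x)$ consists of a nonempty vertex set $U$ and a fractional perfect matching $x$ of $G[U]$ with bipartite support, such that
$$x(E(T,U\setminus T))\ge1/4\qquad\text{for all }\varnothing\ne T\subsetneq U .$$

**Lemma 8.3.** *Let $W\ne\varnothing$, and let $z$ be a fractional matching of $G[W]$ with $\|z\|_1\ge|W|/20$. In expected polynomial time, one can find a block $(U,x)$ with $U\subseteq W$ and $x\le2\Lambda_0z$.*

*Proof.* First delete the edges with $z_e<1/(20n)$, which removes weight at most $|W|/40$. Then greedily find a bipartition crossed by at least half the remaining weight, and keep only the crossing edges. Call the resulting graph $H$, restrict $z$ to it, and let $m=\|z\|_1\ge|W|/80$.

For $U\subseteq W$, let $P(U)$ be the sum of $z^M$ over the perfect matchings $M$ of $H[U]$. Thus $\ln P(U)$ is the regularized optimum $f_U(z)$ in the graph $H[U]$. Define
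$$\Psi(U)=\Lambda_0^{|U|/2}P(U),$$
and call $U$ *good* if $U\ne\varnothing$ and $\Psi(U)\ge1/2$.

**Finding a good set.** Let $t=\lceil m/4\rceil$. Choose $t$ edges of $H$ in sequence, each with probability proportional to $z_e$ among the edges disjoint from the earlier choices. Let $U_0$ be the set of their endpoints.

Fewer than $m/4$ edges precede each choice, so the available weight always exceeds $m/2$. For any set $U$ of size $2t$, it follows that
$$\Pr[U_0=U]\le t!\,(2/m)^tP(U)\le(2t/m)^tP(U).$$
Writing $\mathrm e$ for Euler's number, we also have
$$\binom{|W|}{2t}\Big(\frac{2t}m\Big)^t\le\Big(\frac{\mathrm e^2|W|^2}{2tm}\Big)^t\le(2\mathrm e^2\cdot80^2)^t\le\Lambda_0^t .$$
A set of size $2t$ that is not good has $P(U)<\Lambda_0^{-t}/2$. Summing over these sets shows that $U_0$ is good with probability at least $1/2$.

**Refining the set.** Starting from $U_0$, process sets $U$ as follows.

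1. If $U$ is empty or $H[U]$ has no perfect matching, discard $U$.
2. Use Theorem A.4 to sample polynomially many perfect matchings of $H[U]$, with probabilities approximately proportional to $z^M$. Let $x$ be the average of their indicator vectors.
3. If some edge has $x_e>2\Lambda_0z_e$, process $U\setminus e$.
4. Otherwise, if some $\varnothing\ne T\subsetneq U$ has $x(E(T,U\setminus T))<1/4$, process both $T$ and $U\setminus T$.
5. Otherwise, output $(U,x)$ and halt.

Step 4 is a minimum cut computation, and at most $2n$ nonempty sets are processed. Any output is a block with $x\le2\Lambda_0z$, because these conditions are checked exactly. It remains to show that an output is likely.

The marginals of the exact distribution in Step 2 are
$$x_e^*=z_e\,P(U\setminus e)/P(U).$$
Note that $x_e^*/z_e$ is the derivative of the regularized optimum with respect to $z_e$, so Step 3 tests its pointwise Lipschitz constant. By Hoeffding's inequality, polynomially many samples ensure, with probability at least $3/4$, that $|x_e-x_e^*|\le1/(4n^2)$ for all edges and all processed sets. Assume this event, and consider a good set $U$.

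Suppose Step 3 applies. If $U=e$, then $2\Lambda_0z_e=2\Psi(U)\ge1\ge x_e$, a contradiction. So $U\setminus e$ is nonempty. Since $\Lambda_0z_e\ge1/(4n^2)$, we have $x_e^*\ge\Lambda_0z_e$. This means $P(U\setminus e)\ge\Lambda_0P(U)$, so $\Psi(U\setminus e)\ge\Psi(U)$ and $U\setminus e$ is good.

Suppose Step 4 applies. Then $x^*(E(T,U\setminus T))\le1/2$. By Markov's inequality, a matching from the exact distribution avoids this cut with probability at least $1/2$. Hence $P(T)P(U\setminus T)\ge P(U)/2$, and
$$\Psi(T)\,\Psi(U\setminus T)\ge\Psi(U)/2\ge1/4 .$$
So at least one of the two parts is good.

A good set is never discarded, and it yields either an output or a smaller good set. The whole procedure therefore produces an output with probability at least $1/4$. We repeat it until it does. ∎

### 8.2 Decomposing the Graph

**Lemma 8.4.** *In expected polynomial time, one can partition $V$ into sets $U_1,\dots,U_r,C,O$ and find vectors $x^{(1)},\dots,x^{(r)},x^{(0)}$ such that*

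*(a) each $(U_i,x^{(i)})$ is a block with $x^{(i)}\le2\Lambda_0u$;*

*(b) $x^{(0)}$ is supported on $E(C,O)$, satisfies $0\le x^{(0)}\le2u$, and has total weight exactly $1$ at each vertex of $C$ and at most $1/2$ at each vertex of $O$;*

*(c) every vertex of $O$ has $u$-weighted degree less than $2$ in $G[O]$.*

*Proof.* Start with $C=\varnothing$, $O=V$, and no blocks. We track the nonnegative potential
$$\Gamma=|C|+u(E[O]),$$
which is initially at most $n^2$. Each iteration proceeds as follows.

If a vertex violates (c), move it from $O$ to $C$. This decreases $\Gamma$ by at least $1$.

Otherwise, test (b) by a maximum flow computation. Use capacity $1$ from the source to each vertex of $C$, capacity $2u_e$ on each edge directed from $C$ to $O$, and capacity $1/2$ from each vertex of $O$ to the sink. If the flow has value $|C|$, it defines $x^{(0)}$ and we stop. If not, a minimum cut gives $X\subseteq C$ and $Y\subseteq O$ with
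$$|Y|/2+2u(E(X,O\setminus Y))<|X| .$$
For $W=X\cup Y$, this implies
$$X\ne\varnothing,\qquad|W|<3|X|,\qquad u(E(X,O\setminus Y))<|X|/2 .$$

Construct a fractional matching $z\le u$ of $G[W]$ by raising each edge in turn as far as possible. There are two cases.

*Case 1: $\|z\|_1\ge|W|/20$.* Apply Lemma 8.3, record the resulting block, and delete its vertices from $C$ and $O$. The block satisfies (a), and $\Gamma$ does not increase. This case occurs at most $n/2$ times.

*Case 2: $\|z\|_1<|W|/20$.* Let $B=\{v\in W:z(E(v))=1\}$. Then $|B|\le2\|z\|_1$, and $z_e=u_e$ for every edge inside $W\setminus B$. Replace $C$ by $(C\setminus X)\cup B$, and replace $O$ by $(O\cup X)\setminus B$.

Every edge that enters $E[O]$ has an endpoint in $X\setminus B$. It therefore lies inside $W\setminus B$ or joins $X$ to the old set $O\setminus Y$. The change in $\Gamma$ is thus at most
$$-|X|+|B|+\|z\|_1+\frac{|X|}2\le-\frac{|X|}2+\frac{3|W|}{20}\le-\frac{|X|}{20}\le-\frac1{20}.$$

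The process therefore stops after $O(n^2)$ iterations, and (a)–(c) hold when it does. ∎

### 8.3 Rounding via Cut Counting

**Lemma 8.5.** *If $(U,x)$ is a block and $\rho x_e\le1$ for every $e$, then $R(\rho x)$ contains a perfect matching of $U$ with probability at least $1-\delta/(8n)$.*

*Proof.* Let $(A,B)$ be a bipartition of the support of $x$. Since $x$ is perfect, $|A|=|B|$. For $T\subseteq U$, define
$$c(T)=x(E(T,U\setminus T)),\qquad D(T)=E(T\cap A,B\setminus T).$$
Suppose the sample has no perfect matching. By Hall's theorem, some $T$ satisfies $|T\cap A|>|T\cap B|$ and has no sampled edge in $D(T)$.

For any $T$ with $|T\cap A|>|T\cap B|$, the degree constraints give
$$x(D(T))-x(E(A\setminus T,T\cap B))=|T\cap A|-|T\cap B|\ge1 .$$
Hence $c(T)\ge1$ and $x(D(T))\ge c(T)/2$. The sample misses $D(T)$ with probability at most $\exp(-\rho c(T)/2)$.

Every cut has weight at least $1/4$. By Theorem A.5, for each integer $j\ge1$, at most $2n^{8(j+1)}\le n^{17j}$ sets satisfy $j\le c(T)<j+1$. The failure probability is therefore at most
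$$\sum_{j\ge1}\big(n^{17}\exp(-\rho/2)\big)^j\le\sum_{j\ge1}\Big(\frac\delta{16n}\Big)^j\le\frac\delta{8n}. \qquad∎$$

*Proof of Theorem 8.1.* Apply Lemma 8.4, and set
$$S=V\setminus O,\qquad y=\rho\sum_{i=0}^rx^{(i)} .$$
We check that $(S,y)$ is a $2K$-plan. The vectors $x^{(i)}$ are supported on disjoint vertex sets. Hence $y\le2\Lambda_0\rho u=p$, and $y(E(v))\le\rho$ for every $v$. Lemma 8.4(c) gives $p(E_{G-S}(v))<2K$ for every $v\notin S$.

By Lemma 8.5, $R(y)$ contains perfect matchings of all the blocks, except with probability at most $\delta/8$.

Next consider the sampled edges between $C$ and $O$. The expected degree is $\rho$ at each vertex of $C$ and at most $\rho/2$ at each vertex of $O$. By Theorem A.3, all degrees in $C$ are at least $3\rho/4$ and all degrees in $O$ are at most $3\rho/4$, except with probability at most $n\exp(-\rho/32)\le\delta/8$. Counting the edges that leave any subset of $C$ then verifies Hall's condition, so $C$ can be matched into $O$.

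These matchings together cover $S$, so $(S,y)$ is a $2K$-plan. Query the set $Q$ from Lemma 7.5. In $Q\cap R$, compute a maximum-weight matching for the weights $|e\cap S|$, and extend it greedily. The result covers $S$ whenever this is possible, and Lemma 7.5 gives the stated guarantees. ∎

**Remark 8.6.** Let $Q'$ be any additional query set. We can augment the matching above to a maximum matching of $(Q\cup Q')\cap R$. Augmentation never uncovers a vertex, so maximality in $R$ is preserved. Taking $Q'$ from [ABGR25] or [Beh26] gives a single matching that is maximal with high probability and $(1-\varepsilon)$-approximate in expectation.

## 9 Conclusion

The non-adaptive query complexity of stochastic maximal matching is $\Theta(\log n/p)$ per vertex, both for graphs and for hypergraphs of fixed rank. The upper bound comes from choosing the set to be matched and the weights of a regularizer together, so that the regularized optimum is Lipschitz.

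Two questions remain for hypergraphs. We do not know whether the factor $(3k)^k$ is close to optimal, or whether the same query bound can be achieved in polynomial time for $k\ge3$. For graphs, it would be useful to find a faster construction that avoids sampling perfect matchings.

## References

- **[ABGR25]** A. Azarmehr, S. Behnezhad, A. Ghafari, R. Rubinfeld. Stochastic matching via in-n-out local computation algorithms. STOC 2025.
- **[ALWZ21]** R. Alweiss, S. Lovett, K. Wu, J. Zhang. Improved bounds for the sunflower lemma. *Ann. of Math.*, 2021.
- **[BBD22]** S. Behnezhad, A. Blum, M. Derakhshan. Stochastic vertex cover with few queries. SODA 2022.
- **[BDH+15]** A. Blum, J. Dickerson, N. Haghtalab, A. Procaccia, T. Sandholm, A. Sharma. Ignorance is almost bliss: Near-optimal stochastic matching with few queries. EC 2015.
- **[BDH20]** S. Behnezhad, M. Derakhshan, M. Hajiaghayi. Stochastic matching with few queries: $(1-\varepsilon)$ approximation. STOC 2020.
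- **[Beh26]** S. Behnezhad. Stochastic matching with polynomial degree. arXiv:2611.03367, 2026.
- **[Bel23]** T. Bell. The Park–Pham theorem with optimal convergence rate. *Electron. J. Combin.*, 2023.
- **[BGP+26]** J. van den Brand, I. L. Gørtz, C. Pabbaraju, D. Panigrahi, C. Stein, M. Stouras, O. Svensson, A. Vakilian. An optimal algorithm for stochastic vertex cover. arXiv:2603.27795, 2026.
- **[CJMM24]** D. Chakraborti, O. Janzer, A. Methuku, R. Montgomery. Regular subgraphs at every density. arXiv preprint, 2024.
- **[FKNP21]** K. Frankston, J. Kahn, B. Narayanan, J. Park. Thresholds versus fractional expectation-thresholds. *Ann. of Math.*, 2021.
- **[GKK10]** A. Goel, M. Kapralov, S. Khanna. Perfect matchings via uniform sampling in regular bipartite graphs. *ACM Trans. Algorithms*, 2010.
- **[JSV04]** M. Jerrum, A. Sinclair, E. Vigoda. A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries. *J. ACM*, 2004.
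- **[KS96]** D. Karger, C. Stein. A new approach to the minimum cut problem. *J. ACM*, 1996.
- **[KY23]** S. Kumabe, Y. Yoshida. Lipschitz continuous algorithms for graph problems. FOCS 2023.
- **[KZ24]** A. Kupavskii, D. Zakharov. Spread approximations for forbidden intersections problems. *Adv. Math.*, 2024.
- **[LVYZ24]** Q. C. Liu, G. Velegkas, Y. Yoshida, F. Zhou. Pointwise Lipschitz continuous graph algorithms. arXiv preprint, 2024.
- **[Mad72]** W. Mader. Existenz $n$-fach zusammenhängender Teilgraphen in Graphen genügend großer Kantendichte. *Abh. Math. Sem. Univ. Hamburg*, 1972.
- **[PP24]** J. Park, H. T. Pham. A proof of the Kahn–Kalai conjecture. *J. Amer. Math. Soc.*, 2024.
- **[SMM26]** Stochastic matchings and maximality. arXiv:2612.09257, 2026.
- **[YZ26]** Y. Yoshida, Z. Zhang. Low-sensitivity matching via sampling from Gibbs distributions. SODA 2026.

## A Additional Tools

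### A.1 The Spread Lemma

**Theorem A.1** ([Bel23]; see also [ALWZ21, FKNP21]). *There is an absolute constant $C_0\ge1$ with the following property. Let $n\ge2$ and $\eta\in(0,1/2]$. Let $M$ be a random subset of a finite set, with $|M|\le n$ always and $\Pr[F\subseteq M]\le\theta^{|F|}$ for every $F$. Sample each element independently with probability $C_0\theta\ln(n/\eta)\le1$. With probability at least $1-\eta$, the sample contains a set in the support of $M$.*

Bell states this for families that are not $\theta$-small. The support of $M$ is such a family: if each of its sets contains a member of $\mathcal F$, then $\sum_{F\in\mathcal F}\theta^{|F|}\ge1$ by a union bound.

**Corollary A.2.** *Let $M\subseteq E$ be random, with $|M|\le n$ and $\Pr[F\subseteq M]\le a^F$ for every $F$. Let $L=C_0\ln(n/\eta)$. If $La_e\le1$ for every $e$, then $R(La)$ contains a set in the support of $M$ with probability at least $1-\eta$.*

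*Proof.* For a large integer $N$, replace each $e$ by $\lceil Na_e\rceil$ copies. Lift $M$ by independently choosing a uniform copy of each of its elements. Any $j$ given copies all lie in the lift with probability at most $N^{-j}$. So Theorem A.1 applies when copies are sampled with probability $L/N$.

As $N\to\infty$, the probability that some copy of $e$ is sampled tends to $1-\exp(-La_e)\le La_e$. The claim follows because the success probability is continuous and nondecreasing in the sampling probabilities. ∎

### A.2 Concentration, Sampling, and Cut Counting

**Theorem A.3** (Chernoff bounds). *Let $X$ be a sum of independent $[0,1]$-valued variables, and let $\gamma\in(0,1]$. If $\mathbb EX\le m$, then $\Pr[X\ge(1+\gamma)m]\le\exp(-\gamma^2m/3)$. If $\mathbb EX\ge m$, then $\Pr[X\le(1-\gamma)m]\le\exp(-\gamma^2m/2)$.*

**Theorem A.4** ([JSV04]). *Consider a bipartite graph that has a perfect matching and positive rational edge weights $z$. In time polynomial in the input length and $1/\eta$, one can sample a perfect matching whose law is within total variation distance $\eta$ of the distribution proportional to $z^M$.*

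**Theorem A.5** ([KS96]). *Suppose every cut of a weighted graph on at most $n$ vertices has weight at least $c>0$. Then for each integer $\alpha\ge1$, at most $n^{2\alpha}$ cuts have weight at most $\alpha c$.*
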